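\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\sym}{\mathfrak{g}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Proof}{\medskip\centerline{\bf Proof:}\medskip}
\newcommand{\Endproof}{\hfill $\Box$\bigskip}

\begin{document}

\title{Hydrodynamic reductions and the conformal geometry\\ of quasilinear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quasilinear system whose characteristic variety is a nondegenerate quadric induces a conformal structure on each of its solutions. Ferapontov and Kruglikov proposed that such a system is integrable by the method of hydrodynamic reductions exactly when this structure is Einstein--Weyl (in 3D) or half-flat (in 4D) on every solution. This has been verified for several classes of equations by separate computations. We prove it for all involutive systems that satisfy explicit regularity conditions, with any number of components and any multiplicity of the characteristics. Both properties turn out to express the flatness of one connection, attached to the characteristic web of a multi-phase solution. The proof also derives the `universal' formula for the Weyl covector. The results are local.
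\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with first-order systems
\begin{equation}\label{sys}
A^a(u)\,u_a=0
\end{equation}
in $d=3$ or $d=4$ independent variables $x^a$. Here $u$ takes values in a ball $U\subset\C^n$, $u_a=\partial u/\partial x^a$, and the $A^a$ are holomorphic matrices, not necessarily square. Real analytic systems are included by complexification. We sum over the indices $a,b,c$ only. `Generic' means outside a proper analytic subset, and $U$ is shrunk whenever convenient. We begin with the notions that enter the statements.

\medskip
\noindent{\bf Characteristic conformal structure}. For a covector $\xi$ put $A(\xi)=A^a\xi_a$ and $K(\xi)=\ker A(\xi)$. We assume throughout that, for $\xi\ne0$,
$$
K(\xi)\neq 0\iff g^{ab}(u)\xi_a\xi_b=0,\qquad \det g^{ab}\ne0.
$$
Each solution then carries the conformal structure $g=g_{ab}(u(x))dx^adx^b$. We use $g$ to identify vectors with covectors, and denote the scalar product by $\ip{\cdot}{\cdot}$.

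Let $m$ be the dimension of $K(\xi)$ for generic null $\xi$. A {\it wave} at $u$ is a pair $(\xi,w)$, where $\xi$ is null, $\xi_1=1$, $\dim K(\xi)=m$ and $w\in K(\xi)$. Waves form a vector bundle over a connected manifold. For $w\in\C^n$ we denote by $h_w$ the symmetric bilinear form $w\cdot\partial_u g^{ab}$.

\medskip
\noindent{\bf Regular systems}. Let $\sym_k$ be the space of $\C^n$-valued symmetric tensors $s_{a_1\dots a_k}$ with $A^as_{aa_2\dots a_k}=0$. We call system (\ref{sys}) {\it regular} if it has the following properties.
\begin{itemize}
\item[(R1)] It is involutive \cite{BCG}, and its last two Cartan characters are $2m$ and $0$. Thus its general solution depends on $2m$ functions of $d-1$ variables.
\item[(R2)] Each $\sym_k$, $k\ge1$, is spanned by the tensors $\xi^{\otimes k}\otimes w$, where $(\xi,w)$ is a wave.
\item[(R3)] Let $\xi^1,\xi^2,\xi^3$ be generic null covectors and $w_i\in K(\xi^i)$. If $w_1+w_2+w_3=0$ and every $h_{w_i}$ is proportional to $g$, then all $w_i$ vanish.
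\end{itemize}
The first two conditions say that the system is compatible and that its symbol is supported on the reduced quadric, without embedded components. The third holds, for instance, whenever the three spaces $K(\xi^i)$ are independent. It cannot be dropped: a $2\times2$ system with constant $g$ need not be integrable \cite{FK}.

The standard classes are regular:
\begin{itemize}
\item[(I)] equations $F(v_{ab})=0$, with $u=(v_{ab})$;
\item[(II)] systems $g^{ab}(\nabla v)v^\alpha_{ab}=0$, $\alpha=1,\dots,m$, with $u=\nabla v$;
\item[(III)] pairs of equations $F(\nabla v^1,\nabla v^2)=G(\nabla v^1,\nabla v^2)=0$, with $u=\nabla v$;
\item[(IV)] $2\times2$ systems (\ref{sys}) for which the conformal class of $g^{ab}(u)$ is not constant.
\end{itemize}
Indeed, (R1) holds for these determined equations and their prolongations. In (I) and (II), property (R2) says that powers of null linear forms span the harmonic polynomials. In (III) and (IV) it holds because the cokernel of a square polynomial matrix with irreducible determinant is torsion-free over the zero set of the determinant. In (I)--(III) the spaces $K(\xi^i)$ are independent. In (IV) the vectors $w$ span $\C^2$, so $h_w$ is not proportional to $g$ for a generic wave.

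\medskip
\noindent{\bf Hydrodynamic reductions}. Following \cite{GT,FKh1,FKh2}, one looks for solutions $u=u(R^1,\dots,R^N)$ whose phases satisfy commuting diagonal systems
\begin{equation}\label{flows}
R^i_a=\xi^i_a(R)\,R^i_1,\qquad \xi^i_1=1 .
\end{equation}
Write $\partial_i=\partial/\partial R^i$ and $w_i=\partial_iu$. Substitution into (\ref{sys}), together with the commutativity conditions of \cite{Tsar}, gives
\begin{equation}\label{red}
A(\xi^i)w_i=0,\qquad \partial_j\xi^i=a_{ij}(\xi^j-\xi^i),\quad i\ne j,
\end{equation}
for some functions $a_{ij}$. A solution of (\ref{red}) is an {\it $N$-component reduction}. Each solution of (\ref{flows}) then gives an {\it $N$-phase solution} of (\ref{sys}).

System (\ref{sys}) is called {\it integrable} if, for every $N$ and generic values at the origin, the waves $(\xi^i,w_i)$ can be prescribed arbitrarily on the respective coordinate axes. Up to reparametrisation of the phases, the reductions then depend on $(m+d-3)N$ functions of one variable. For $m=1$ this is the definition of \cite{FKh1,FKh2}.

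\medskip
\noindent{\bf Einstein--Weyl and half-flat structures}. A covector $\omega$ determines a torsion-free connection $\D$ by $\D g=\omega\otimes g$. The pair $(g,\omega)$ is {\it Einstein--Weyl} if the symmetrised Ricci tensor of $\D$ is proportional to $g$. In 4D the Weyl tensor splits into two parts $W^\pm$, and $g$ is {\it half-flat} if one of them vanishes. These notions are known to be related to integrability as follows.

\begin{theorem}\label{known} {\rm\cite{FK,DFKN3,DFKN4,FKN}} Let $m=1$.

\noindent (a) For $d=3$, a system of class (I), (II), (III) or (IV) is integrable if and only if $g$ is Einstein--Weyl on every solution, with
\begin{equation}\label{omega}
\omega_a=2g_{ab}\,\partial_{x^c}g^{bc}+\partial_{x^a}\ln\det (g_{bc}).
\end{equation}

\noindent (b) For $d=4$, a system of class (I) or (III) is integrable if and only if $g$ is half-flat on every solution.
\end{theorem}

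Each case has its own proof, which starts from integrability conditions derived for that class, usually with computer algebra. Ferapontov and Kruglikov \cite{FK} put forward the equivalence as a general principle, in both dimensions. Calderbank and Kruglikov \cite{CK} proved a general version in which integrability means the existence of a dispersionless Lax pair; their theorem does not concern hydrodynamic reductions. See also \cite{BFKN4,BFKN3} for scalar second-order equations.

\medskip

Our purpose is to prove the original equivalence for all regular systems. This is done in Theorems \ref{th3} and \ref{th4}, with no restriction on $n$, on $m$, or on the number of equations.

The plan comes from the work of Agafonov, Ferapontov and Novikov \cite{AFN} on systems in $1+1$ dimensions. There the characteristic web of a solution determines a connection. The requirement that it be flat on {\it all} solutions then splits with respect to the jet variables, leaving simple conditions on the coefficients. We apply the same two steps to the web of characteristic hypersurfaces $R^i={\rm const}$ of a multi-phase solution. Our connection is obtained by adding one more phase of zero amplitude. This device is familiar from the construction of pseudopotentials for Gibbons--Tsarev systems, see \cite{OS}.

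\section{The characteristic web of a multi-phase solution}

We first reduce integrability to one scalar identity. Put $h_i=h_{w_i}$. Differentiating $\ip{\xi^i}{\xi^i}=0$ by $R^j$, we find
\begin{equation}\label{aij}
a_{ij}=-\frac{h_j(\xi^i,\xi^i)}{2\ip{\xi^i}{\xi^j}} .
\end{equation}
Differentiating $A(\xi^i)w_i=0$ and $A(\xi^j)w_j=0$, we see that $B=\partial_i\partial_ju$ satisfies
\begin{equation}\label{B}
\begin{array}{l}
A(\xi^i)B+(w_j\cdot\partial_uA)(\xi^i)\,w_i+a_{ij}A(\xi^j)w_i=0,\\[1mm]
A(\xi^j)B+(w_i\cdot\partial_uA)(\xi^j)\,w_j+a_{ji}A(\xi^i)w_j=0 .
\end{array}
\end{equation}
From now on system (\ref{sys}) is assumed regular.

\begin{lemma}\label{two}
For a generic pair of waves at the same point $u$, equations (\ref{B}) have a unique solution $B=B_{ij}=B_{ji}$.
\end{lemma}

\Proof
Let $i=1$, $j=2$, and let $P$ be the plane spanned by $\xi^1,\xi^2$. A vector in $K(\xi^1)\cap K(\xi^2)$ is annihilated by $A(\xi)$ for all $\xi\in P$. Since $P$ is not totally null, this vector is zero. This proves uniqueness.

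For existence, take linear coordinates $y^a$ with $dy^1=\xi^1$, $dy^2=\xi^2$. The plane $P$ is generic, so we can choose the other coordinates to satisfy Cartan's criterion of involutivity for each $c\ge3$. That is, every element of $\sym_1$ whose components with index $>c$ vanish has the form $s_{\bullet c}$, for some $s\in\sym_2$ whose components with an index $>c$ vanish.

The 1-jet $p=\xi^1\otimes w_1+\xi^2\otimes w_2$ extends to a 2-jet of a solution. Its second derivatives $s_{ac}$ satisfy
$$
A^as_{ac}+(p_c\cdot\partial_uA^a)p_a=0 .
$$
For $c\ge3$ we have $p_c=0$, hence $s_{\bullet c}\in\sym_1$. Subtracting elements of $\sym_2$ for $c=d,\dots,3$ in turn, we make all these $s_{\bullet c}$ vanish. We obtain a quadratic map $u(y^1,y^2)$ that solves (\ref{sys}) up to $O(|y|^2)$.

For nearby $u$, the plane $P$ contains normalised null covectors $\eta^i(u)$ close to $\xi^i$. By (R1) the space $\sym_1\cap(P\otimes\C^n)$ has constant dimension $2m$, so it equals $\eta^1\otimes K(\eta^1)\oplus\eta^2\otimes K(\eta^2)$. Therefore
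$$
du=\eta^1\otimes k_1+\eta^2\otimes k_2+O(|y|^2),\qquad k_i(y)\in K(\eta^i),\quad k_i(0)=w_i .
$$
The covector $\eta^i$ stays null and stays in $P$. So at $y=0$ its derivative by $y^j$, $j\ne i$, is $a_{ij}(\xi^j-\xi^i)$. Differentiating $A(\eta^i)k_i=0$, we see that $\partial_{y^2}k_1$ solves the first equation (\ref{B}) and $\partial_{y^1}k_2$ solves the second.

Equality of the mixed derivatives of $u$ gives
$$
\partial_{y^2}k_1-c_1w_1=\partial_{y^1}k_2-c_2w_2
$$
at $y=0$, for some scalars $c_1,c_2$. Since $A(\xi^i)w_i=0$, this common value solves both equations.
\Endproof

Reductions are thus governed by the system of Gibbons--Tsarev type
\begin{equation}\label{GT}
\partial_ju=w_j,\qquad \partial_j\xi^i=a_{ij}(\xi^j-\xi^i),\qquad \partial_jw_i=B_{ij},\qquad i\ne j .
\end{equation}
By (\ref{aij}) and (\ref{B}), it preserves the condition that $(\xi^i,w_i)$ be a wave.

We use the following theorem of Darboux \cite[Livre III, Ch.~I]{Dar}. Suppose that a system prescribes some first derivatives of each unknown as functions of the unknowns. Suppose that all mixed derivatives that it allows one to compute in two ways agree identically. Then it has a unique local solution with each unknown given on the coordinate subspace of its remaining variables.

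For (\ref{GT}) the data are $u(0)$ and the $i$-th wave on the $i$-th axis. Since $B_{ij}=B_{ji}$, we have $[\partial_j,\partial_k]u=0$. In particular, {\it one- and two-component reductions always exist}. For distinct $i,j,k$, equations (\ref{GT}) give
\begin{equation}\label{comm}
[\partial_k,\partial_j]\xi^i=C_{ijk}(\xi^j-\xi^i)-C_{ikj}(\xi^k-\xi^i),
\end{equation}
where
\begin{equation}\label{C}
C_{ijk}=\partial_ka_{ij}-a_{ij}a_{jk}-a_{ik}a_{kj}+a_{ij}a_{ik}.
\end{equation}
Note that $C_{ijk}$ depends only on $u$, $\xi^i$ and the waves $j,k$, and that it is rational in $\xi^i$.

The commutator is a derivation that annihilates $u$ and $\ip{\xi^i}{\xi^i}$. Hence (\ref{comm}) is orthogonal to $\xi^i$, and
\begin{equation}\label{zeta}
[\partial_k,\partial_j]\xi^i\equiv\frac{C_{ijk}}{\ip{\xi^i}{\xi^k}}\,\zeta \pmod{\xi^i},\qquad
\zeta=\ip{\xi^i}{\xi^k}\xi^j-\ip{\xi^i}{\xi^j}\xi^k .
\end{equation}
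For generic waves $\zeta$ is not null, since $\ip\zeta\zeta=-2\ip{\xi^i}{\xi^j}\ip{\xi^i}{\xi^k}\ip{\xi^j}{\xi^k}$.

\begin{proposition}\label{crit}
System (\ref{sys}) is integrable if and only if $C_{ijk}\equiv0$.
\end{proposition}

\Proof
If the system is integrable, a reduction passes through a generic triple of waves. Then (\ref{comm}) vanishes, and $C_{ijk}=0$ by (\ref{zeta}).

Conversely, let $C_{ijk}\equiv0$. By Darboux's theorem it remains to show that the vectors
$$
\tau_1=[\partial_2,\partial_3]w_1,\qquad \tau_2=[\partial_3,\partial_1]w_2,\qquad \tau_3=[\partial_1,\partial_2]w_3
$$
vanish. The derivation $[\partial_2,\partial_3]$ annihilates $u$, $\xi^1$ and $A(\xi^1)w_1$. So $\tau_1\in K(\xi^1)$, and likewise $\tau_i\in K(\xi^i)$. Since $\tau_1=\partial_2B_{13}-\partial_3B_{12}$, and cyclically, we have $\tau_1+\tau_2+\tau_3=0$.

Add a fourth generic null covector $\xi^0$. Using $C\equiv0$ twice, we get
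\begin{align*}
\partial_l\partial_ka_{ij}={}&a_{ij}\big[(a_{jk}-a_{ik})(a_{jl}-a_{il})+\partial_la_{jk}-\partial_la_{ik}\big]
-a_{ik}a_{il}(a_{kj}+a_{lj})\\
&+a_{ik}a_{kj}a_{jl}+a_{il}a_{lj}a_{jk}+a_{ik}a_{kl}a_{lj}+a_{il}a_{lk}a_{kj}.
\end{align*}
By (\ref{C}), both $\partial_la_{jk}$ and $\partial_la_{ik}$ are symmetric in $k,l$. Hence so is the whole expression, and $[\partial_2,\partial_3]a_{01}=0$.

On the other hand, $[\partial_2,\partial_3]$ annihilates $u,\xi^0,\xi^1$, while $a_{01}$ is linear in $w_1$. Thus $h_{\tau_1}(\xi^0,\xi^0)=0$ for generic null $\xi^0$, so $h_{\tau_1}$ is proportional to $g$. The same holds for $\tau_2$ and $\tau_3$. By (R3), all $\tau_i$ vanish.
\Endproof

Now fix an $N$-phase solution and put $\rho_j=R^j_1$. The level hypersurfaces of the phases form a web with null conormals $dR^j=\rho_j\xi^j$. We transport an additional null covector $\xi=\xi^0$ as if it belonged to a further phase:
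\begin{equation}\label{web}
d\xi=\sum_j a_{0j}\,(\xi^j-\xi)\,dR^j .
\end{equation}
This defines a connection on a dense open part of the bundle $\mathcal N$ of null directions over the solution. We call it the {\it web connection}. Its curvature is
\begin{equation}\label{Om}
\Omega=\sum_{j<k}[\partial_j,\partial_k]\xi\;\,dR^j\wedge dR^k .
\end{equation}
Let $\nabla$ be the Levi-Civita connection of $g$.

\begin{lemma}\label{second}
Let $\xi$ be transported by (\ref{web}), and let $X,Y\perp\xi$. Then
\begin{equation}\label{II}
\ip{\nabla_X\xi}{Y}=-\frac12\sum_j\rho_j\ip{\xi}{\xi^j}\,h_j(X_j,Y_j),\qquad
X_j=X-\frac{\ip{\xi^j}{X}}{\ip{\xi^j}{\xi}}\,\xi ,
\end{equation}
with $Y_j$ defined in the same way. The vectors $X_j,Y_j$ are orthogonal to both $\xi$ and $\xi^j$.
\end{lemma}

\Proof
We have $\partial_{x^c}g_{ab}=-\sum_j\rho_j\xi^j_c(h_j)_{ab}$. In
$$
\ip{\nabla_X\xi}{Y}=X^aY^b(\partial_{x^a}\xi_b-\Gamma^c_{ab}\xi_c)
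$$
the coefficient of $\rho_j$ is therefore, with $\eta=\xi^j$ and $h=h_j$,
$$
-\frac{h(\xi,\xi)}{2\ip\xi\eta}\ip\eta X\ip\eta Y+\frac12\ip\eta X h(\xi,Y)+\frac12\ip\eta Y h(\xi,X)-\frac12\ip\xi\eta h(X,Y).
$$
This equals $-\frac12\ip\xi\eta\, h(X_j,Y_j)$.
\Endproof

We compare the web connection with the twistor distribution. For $d=3$, let $\Pi(\xi)=\xi^\perp$, and let $\D$ be a Weyl connection. For $d=4$, totally null planes form two families, called $\alpha$- and $\beta$-planes. In this case let $\Pi(\xi)$ be the $\alpha$-plane containing $\xi$, and let $\D=\nabla$. In both cases $\Pi(\xi)^\perp$ is totally null and contains $\xi$.

Let $\mathcal Z$ be the bundle of the planes $\Pi$. The {\it twistor distribution} $\mathcal T$ on $\mathcal Z$ is, at the point $\Pi$, the $\D$-horizontal lift of $\Pi$.

\begin{theorem}[Cartan \cite{Car}, Penrose \cite{Pen}; see also \cite{CK}]\label{tw}
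For $d=3$, the distribution $\mathcal T$ is integrable if and only if $(g,\omega)$ is Einstein--Weyl. For $d=4$, it is integrable if and only if $W^+=0$. The latter condition means that the Riemann tensor satisfies ${\rm Riem}(X,Y,X,Y)=0$ whenever $X,Y$ span an $\alpha$-plane.
\end{theorem}

We say that the web connection is {\it adapted} if $(\D_X\xi)(Y)=0$ for all $X,Y\in\Pi(\xi)$, where $\xi$ is transported by (\ref{web}).

\begin{lemma}\label{curv}
Suppose that the web connection of a multi-phase solution is adapted.

\noindent (a) If $N=1$ or $C_{ijk}\equiv0$, then $\mathcal T$ is integrable.

\noindent (b) If $N=2$, $\rho_1\rho_2\ne0$, $\ip{\xi^1}{\xi^2}\ne0$ and $\mathcal T$ is integrable, then $C_{012}=0$ on this solution for generic $\xi^0$.
\end{lemma}

\Proof
Let $\pi:\mathcal N\to\mathcal Z$ be the map $\xi\mapsto\Pi(\xi)$. A vertical vector of $\mathcal N$ at $\xi$ is an element of $\xi^\perp/\xi$. It is annihilated by $\pi_*$ exactly when it lies in $\Pi^\perp/\xi$.

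Let $X,Y$ be a local basis of the tautological plane bundle over $\mathcal Z$. Denote their $\D$-lifts to $\mathcal Z$ by $\hat X,\hat Y$, and their web lifts to $\mathcal N$ by $\tilde X,\tilde Y$. The connection being adapted means that $\pi_*\tilde X=\hat X$ and $\pi_*\tilde Y=\hat Y$.

Let $Z$ be the projection of $[\hat X,\hat Y]$ to the base. Since $\D$ is torsion-free and $\Pi$ is parallel along $\hat X$ and $\hat Y$, we have $Z\in\Pi$. Applying $\pi_*$ to $[\tilde X,\tilde Y]=\tilde Z+\Omega(X,Y)$, we get
$$
[\hat X,\hat Y]=\hat Z+\pi_*\Omega(X,Y).
$$
So $\mathcal T$ is integrable if and only if $\Omega(X,Y)\in\Pi^\perp$ for generic $\xi$. In case (a) we have $\Omega=0$, which proves the claim.

In case (b), $\Omega(X,Y)=\rho_1\rho_2\,(\xi^1\wedge\xi^2)(X,Y)\,[\partial_1,\partial_2]\xi$. The only null directions in the span of $\xi^1,\xi^2$ are those of $\xi^1$ and $\xi^2$. Neither lies in $\Pi^\perp$, because neither is orthogonal to $\xi$. Hence this span meets $\Pi^\perp$ trivially, and $(\xi^1\wedge\xi^2)(X,Y)\ne0$. It follows that $[\partial_1,\partial_2]\xi\in\Pi^\perp$. The covector $\zeta$ in (\ref{zeta}) is not null, so it does not lie in $\Pi^\perp$. Thus $C_{012}=0$.
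\Endproof

The last lemma of this section lets us pass from multi-phase solutions to all solutions.

\begin{lemma}\label{jets}
(a) For every wave $(\xi,w)$ there is a one-phase solution with $u_a=0$ and $u_{ab}=\xi_a\xi_bw$ at the origin.

\noindent (b) If the system is integrable, then every 2-jet of a solution with generic value of $u$ is the 2-jet of a multi-phase solution.
\end{lemma}

\Proof
The commuting flows (\ref{flows}) can be solved with arbitrary data on the $x^1$-axis. So we may take $R=0$ at the origin, with arbitrary values of $\rho_j$ and $\sigma_j=R^j_{11}$ there. Then
$$
u_a=\sum_j\rho_j\,\xi^j_aw_j,\qquad u_{ab}=\sum_j\sigma_j\,\xi^j_a\xi^j_bw_j+(\mbox{terms quadratic in }\rho).
$$
This gives (a). For (b), use (R2) to choose $N$ generic waves such that the tensors $\xi^j\otimes w_j$ span $\sym_1$ and the tensors $\xi^j\otimes\xi^j\otimes w_j$ span $\sym_2$. Take a reduction through these waves. The $\rho_j$ can be chosen to produce the required 1-jet. Two 2-jets of solutions over the same 1-jet differ by an element of $\sym_2$, so the $\sigma_j$ can be chosen to produce the required 2-jet.
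\Endproof

\noindent{\bf Remark.} Formula (\ref{II}) involves only the restriction of $h_j$ to the orthogonal complement of $\xi$ and $\xi^j$. For $d=3$ this complement is a line, and the web connection is always adapted to a certain Weyl connection. For $d=4$ it is a plane with two null directions, and being adapted is a constraint on the system. For this reason the two dimensions are treated separately.

\section{Systems in three dimensions}

\begin{theorem}\label{th3}
For a regular system (\ref{sys}) with $d=3$ the following conditions are equivalent:

\noindent (a) The system is integrable by the method of hydrodynamic reductions.

\noindent (b) The pair $(g,\omega)$ is Einstein--Weyl on every solution, with $\omega$ given by (\ref{omega}).

\noindent (c) There is a covector $\omega$, depending holomorphically on $x$ and on a finite jet of $u$, such that $(g,\omega)$ is Einstein--Weyl on every solution.

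\noindent In (c) it suffices that $\omega$ be defined, and have this property, on a nonempty open set of jets of solutions.
\end{theorem}

\Proof
Let $\omega$ be given by (\ref{omega}). We first show that the web connection of any multi-phase solution is adapted.

The vectors $X_j,Y_j$ of Lemma \ref{second} lie on the line orthogonal to $\xi$ and $\xi^j$, and $\ip{X_j}{Y_j}=\ip XY$. Computing the trace of $h_j$ in a basis formed by $\xi$, $\xi^j$ and a vector of this line, we find
$$
h_j(X_j,Y_j)=\ip XY\left({\rm tr}\,h_j-\frac{2h_j(\xi,\xi^j)}{\ip\xi{\xi^j}}\right).
$$
Formula (\ref{omega}) reads
$$
\ip\omega\xi=\sum_j\rho_j\left(2h_j(\xi,\xi^j)-\ip\xi{\xi^j}\,{\rm tr}\,h_j\right).
$$
So (\ref{II}) becomes
\begin{equation}\label{umb}
\ip{\nabla_X\xi}{Y}=\tfrac12\ip\omega\xi\ip XY,\qquad X,Y\perp\xi .
\end{equation}
Since $\D_XY=\nabla_XY-\frac12\big(\omega(X)Y+\omega(Y)X-\ip XY\omega\big)$, this is exactly $(\D_X\xi)(Y)=0$.

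\medskip
Let $E$ be the trace-free symmetrised Ricci tensor of $\D$. It is a function of the 2-jet of $u$.

To prove (a) $\Longrightarrow$ (b), note that $C_{ijk}\equiv0$ by Proposition \ref{crit}. By Lemma \ref{curv}(a) and Theorem \ref{tw}, $E$ vanishes on all multi-phase solutions. By Lemma \ref{jets}(b) and continuity, it vanishes on all solutions.

To prove (b) $\Longrightarrow$ (a), take a two-component reduction through a generic pair of waves, and a corresponding solution with $\rho_1\rho_2\ne0$. By Theorem \ref{tw} and Lemma \ref{curv}(b) we have $C_{012}=0$. Proposition \ref{crit} now gives (a).

\medskip
The implication (b) $\Longrightarrow$ (c) is trivial. For the converse we split with respect to the jet variables.

The tensor $E$ is the sum of a term linear in $u_{ab}$ and a term quadratic in $u_a$. By Lemma \ref{curv}(a) it vanishes on one-phase solutions. By Lemma \ref{jets}(a) and (R2), its linear term then vanishes on $\sym_2$. Hence, on solutions, $E$ is a function of the 1-jet only. The scaling $x\mapsto\varepsilon x$ shows that it is a quadratic form on $\sym_1$.

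Write the covector in (c) as $\omega+\theta$. Its Einstein--Weyl equation is
\begin{equation}\label{theta}
E_{ab}+\tfrac12\left[\D_{(a}\theta_{b)}+\tfrac12\theta_a\theta_b\right]_0=0,
\end{equation}
where $[\ \cdot\ ]_0$ is the trace-free part. Suppose that $\theta$ depends on jets of order at most $k$, with $k\ge1$. Add $\xi^{\otimes(k+1)}\otimes w$ to the derivatives of order $k+1$. By involutivity the result is again a jet of a solution. The left-hand side of (\ref{theta}) changes by $\frac12[\xi_{(a}\theta'_{b)}]_0$, where $\theta'$ is the derivative of $\theta$ in the direction $\xi^{\otimes k}\otimes w$.

The tensor $\xi_{(a}\theta'_{b)}$ has rank at most two, so it is proportional to $g$ only if $\theta'=0$. By (R2), $\theta$ does not depend on the derivatives of order $k$. Descending in $k$, we get $\theta=\theta(x,u)$. The bracket in (\ref{theta}) is now a polynomial of degree at most one on $\sym_1$, whereas $E$ is homogeneous of degree two. Hence $E=0$ for $u$ in an open set, and so everywhere.
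\Endproof

\noindent{\bf Remark.} The proof shows where formula (\ref{omega}) comes from. By (\ref{umb}), it gives the unique Weyl connection in which the characteristic surfaces obtained from (\ref{web}) are totally geodesic.

\bigskip

\noindent{\bf Remark.} The scalar equations $\partial_{x^a}\partial_{x^b}f^{ab}(u)=0$, also studied in \cite{FK}, are not of the form (\ref{sys}), but our proofs cover them. Put $g=f'$ and assume that its conformal class is not constant. A wave is now a null covector together with a number $w$. Substitution of the multi-phase ansatz gives (\ref{aij}) and, in place of Lemma \ref{two},
$$
B_{ij}=-w_iw_j\,\frac{g'(\xi^i,\xi^j)}{\ip{\xi^i}{\xi^j}} .
$$
The spaces $\sym_k$ consist of harmonic polynomials, so (R2) holds. Property (R3) holds because $g'$ is not proportional to $g$. The rest of the argument is unchanged, both here and in the next section.

\bigskip

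\noindent{\bf Example.} For the dKP equation $u_{xt}-(uu_x)_x-u_{yy}=0$ we have $\xi=dx+p\,dy+(p^2+u)dt$. System (\ref{GT}) is the one found in \cite{GT},
$$
\partial_jp^i=\frac{w_j}{p^j-p^i},\qquad \partial_jw_i=\frac{2w_iw_j}{(p^i-p^j)^2},
$$
and the web connection is $dp=\sum_j w_j\,dR^j/(p^j-p)$. Its poles cancel on the plane $\Pi(\xi)$, which lifts to the span of
$$
\partial_y-p\,\partial_x+u_x\partial_p,\qquad \partial_t-(p^2+u)\partial_x+(u_y+pu_x)\partial_p .
$$
This is the usual Lax pair, and (\ref{omega}) gives the known covector $\omega=-4u_xdt$.

\section{Systems in four dimensions}

We denote by $\alpha(\eta)$ and $\beta(\eta)$ the two totally null planes containing a null covector $\eta$. Their union is the set of all null covectors orthogonal to $\eta$. An $\alpha$-plane and a $\beta$-plane always meet in a line. If an $\alpha$-plane $\Pi$ does not contain $\eta$, then
\begin{equation}\label{line}
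\Pi\cap\eta^\perp=\Pi\cap\beta(\eta).
\end{equation}
As $\Pi$ varies, these lines fill a dense subset of $\beta(\eta)$. The same holds with the two families interchanged.

\begin{theorem}\label{th4}
For a regular system (\ref{sys}) with $d=4$ the following conditions are equivalent:

\noindent (a) The system is integrable by the method of hydrodynamic reductions.

\noindent (b) The conformal structure $g$ is half-flat on every solution.

\noindent If they hold, the two families of null planes can be labelled so that $W^+=0$ on every solution and
\begin{equation}\label{P}
h_w|_{\beta(\eta)}=0\quad\mbox{for every wave }(\eta,w).
\end{equation}
\end{theorem}

\Proof
Condition (\ref{P}) makes the web connection of every multi-phase solution adapted. Indeed, if $X,Y\in\alpha(\xi)$, then $X_j,Y_j\in\alpha(\xi)\cap(\xi^j)^\perp$. By (\ref{line}) this line lies in $\beta(\xi^j)$, so every term in (\ref{II}) vanishes. We shall derive (\ref{P}) from each of the two conditions.

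\medskip
Assume (a), so that $C_{ijk}\equiv0$. Fix generic waves $j,k$, and write $s_{ij}=\ip{\xi^i}{\xi^j}$. Regard $C_{ijk}$ as a rational function of $\xi^i$ on the quadric. Let $\xi^i$ approach a point where $s_{ij}=0$ and $s_{ik}\ne0$.

The quantities $a_{ik}$, $a_{jk}$, $a_{kj}$ and $B_{jk}$ remain finite. So the only term in (\ref{C}) with $s_{ij}^2$ in the denominator comes from differentiating the denominator of $a_{ij}$. Hence
$$
h_j(\xi^i,\xi^i)\,\partial_ks_{ij}=0\qquad\mbox{when } s_{ij}=0 .
$$
At such a point, (\ref{aij}) and (\ref{GT}) give
$$
\partial_ks_{ij}=h_k(\xi^i,\xi^j)+a_{ik}s_{jk}+a_{jk}s_{ik}=-\frac{h_k(V,V)}{2s_{ik}s_{jk}},\qquad V=s_{jk}\xi^i-s_{ik}\xi^j .
$$
Thus
\begin{equation}\label{prod}
h_j(\xi^i,\xi^i)\,h_k(V,V)=0 .
\end{equation}
Take $\xi^i\in\beta(\xi^j)$, not proportional to $\xi^j$. Then $V$ spans the line $\beta(\xi^j)\cap(\xi^k)^\perp=\beta(\xi^j)\cap\alpha(\xi^k)$.

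Suppose that (\ref{P}) fails. Then the first factor in (\ref{prod}) is nonzero for a generic wave $j$ and generic $\xi^i\in\beta(\xi^j)$. So $h_k$ vanishes on $\beta(\xi^j)\cap\alpha(\xi^k)$ for generic $\xi^j$, and hence on all of $\alpha(\xi^k)$. This is (\ref{P}) with the two families interchanged. After relabelling, we may therefore assume (\ref{P}).

By Lemma \ref{curv}(a) and Theorem \ref{tw}, $W^+$ vanishes on all multi-phase solutions. It depends only on the 2-jet of $u$. By Lemma \ref{jets}(b) and continuity, it vanishes on all solutions. This proves (b).

\medskip
Now assume (b). The 2-jets of solutions form a connected complex manifold, and at each of its points one of the holomorphic tensors $W^\pm$ vanishes. So one of them vanishes identically, and we label the families so that it is $W^+$.

Given a wave $(\eta,w)$, consider the solution of Lemma \ref{jets}(a). At the origin the first derivatives of $g_{ab}$ vanish, and the second derivatives are $-(h_w)_{ab}\,\eta\otimes\eta$. Hence, up to a sign depending on conventions,
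$$
{\rm Riem}(X,Y,X,Y)=\tfrac12h_w(V,V),\qquad V=\ip\eta XY-\ip\eta YX .
$$
Let $X,Y$ span an $\alpha$-plane $\Pi$ that does not contain $\eta$. Then the left-hand side vanishes, and $V$ spans the line (\ref{line}). Varying $\Pi$, we obtain (\ref{P}).

Thus the web connection is adapted. Take a two-phase solution with $\rho_1\rho_2\ne0$ through a generic pair of waves. Its twistor distribution is integrable by Theorem \ref{tw}, so $C_{012}=0$ by Lemma \ref{curv}(b). Proposition \ref{crit} gives (a).
\Endproof

\noindent{\bf Example.} Consider the system of class (II), with $m=2$, that governs hyper-Hermitian structures \cite{Dun}:
$$
E_0(v^\alpha_y)=E_1(v^\alpha_x),\qquad \alpha=1,2,
$$
where
$$
E_0=\partial_z+v^1_x\partial_x+v^2_x\partial_y,\qquad E_1=\partial_t+v^1_y\partial_x+v^2_y\partial_y .
$$
Its characteristic quadric is $\xi_y\,\xi(E_0)-\xi_x\,\xi(E_1)=0$. On every solution the vector fields $E_0-\lambda\partial_x$ and $E_1-\lambda\partial_y$ commute for each constant $\lambda$. They span the null planes of one family, so $g$ is half-flat. By Theorem \ref{th4}, the system has $N$-component reductions depending on $3N$ functions of one variable, for every $N$.

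Condition (\ref{P}) can be seen directly. For the wave $w=\eta\otimes(c^1,c^2)$ we have
$$
h_w(\xi,\xi)=(\eta_x\xi_y-\eta_y\xi_x)(c^1\xi_x+c^2\xi_y),
$$
and the first factor vanishes on $\beta(\eta)$.

\section{Concluding remarks}

For regular systems, integrability and the curvature conditions are both equivalent to the single identity $C_{ijk}=0$. This identity is the Darboux system for the coefficients $a_{ij}$, so the geometry of a solution is governed by the semi-Hamiltonian property of the reductions. In particular, the existence of three-component reductions through generic triples of waves implies integrability. The curvature conditions need only be tested on two-phase solutions, provided that for $d=4$ we include those with $\rho_j=0$. Property (R3) is used only in passing from $C_{ijk}=0$ to integrability.

Two questions lie outside our results. In Theorem \ref{th3} the covector $\omega$ depends on a finite jet of the solution, as in \cite{FK}. We have not considered covectors that depend on the solution nonlocally. We have also not treated systems for which (R2) fails, such as those whose symbol has Jordan blocks along the quadric. For these, the spanning argument of Lemma \ref{jets} is not available.

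\end{document}
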